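\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Trivariate $r$-Shi and $r$-Catalan Arrangements\\ and Tamari Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-Shi and $r$-Catalan arrangements are built from the powers of one translation. Replacing this translation by two maps of the line that generate a free group, we obtain arrangements whose regions are counted by intervals of the $r$-Tamari lattice. For instance, the hypersurfaces $x_i=x_j$, $x_i=x_j+1$, $x_i=x_j^3$ with $i<j$ cut $(M,\infty)^n$ into $2^n(n+1)^{n-2}$ cells when $M$ is large. For every $r$, the new Shi arrangement has as many regions as there are labeled $r$-Tamari intervals, and the arrangements between it and the new Catalan arrangement give the whole character of the symmetric group on these intervals. We encode all regions bijectively by forests of pyramids. For $r=1$ we give a bijection from Catalan regions to pairs consisting of a permutation and a Tamari interval. For $n\ge4$, no hyperplane arrangement has the same intersection pattern.
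\end{abstract}

\section{Concepts and Backgrounds}

Our goal is to find arrangements that are to Tamari intervals what the Shi and Catalan arrangements are to parking functions and Dyck paths.

Let $r$ and $n$ be positive integers, and write $\R(\A)$ for the set of regions of an arrangement $\A$. The {\bf $r$-Shi arrangement} in $\RR^n$ has the hyperplanes $x_i-x_j=k$ with $i<j$ and $-r<k\le r$. Allowing $k=-r$ as well gives the {\bf $r$-Catalan arrangement}.

\begin{theorem}[\cite{Shi,PS,Ath}]
The $r$-Shi arrangement has $(rn+1)^{n-1}$ regions, and the $r$-Catalan arrangement has $\frac{n!}{rn+1}\binom{rn+n}{n}$ regions.
\end{theorem}

Both formulas have bijective proofs. Fu, Wang and Zhu \cite{FWZ} map the Shi regions to rooted labeled $r$-trees, and the Catalan regions to pairs consisting of a permutation and an $r$-Dyck path. Bernardi \cite{Ber} gives tree bijections for a large class of deformations of the braid arrangement. By Haiman's theorem \cite{Hai02}, the same numbers govern the diagonal coinvariants of $\Sn_n$ in two sets of variables, just as the $n!$ regions of the braid arrangement do in one set. See \cite{Arm} for this side of the Shi arrangement.

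The study of three sets of variables \cite{Hai94,BPR} led to the following objects. An {\bf $r$-ballot path} of size $n$ goes from $(0,0)$ to $(rn,n)$ by north and east unit steps and stays weakly above the line $x=ry$. These paths form the {\bf $r$-Tamari lattice}. One moves up by a covering relation by exchanging an east step with the shortest nonempty $r$-ballot path that immediately follows it. Let $\mathcal{I}_n^r$ be the set of intervals $[P,Q]$ of this lattice. A {\bf labeled interval} is an interval together with a numbering of the north steps of $Q$ by $1,\ldots,n$ that increases along every vertical run. The group $\Sn_n$ acts on labeled intervals by permuting the numbers and then sorting each run.

\begin{theorem}[\cite{BCP}]\label{BCP}
A permutation of cycle type $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ fixes exactly
\[
\chi_r(\lambda)=(rn+1)^{\ell-2}\prod_{i=1}^{\ell}\binom{(r+1)\lambda_i}{\lambda_i}
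\]
labeled intervals. In particular, there are $(r+1)^n(rn+1)^{n-2}$ labeled intervals.
\end{theorem}

\begin{theorem}[\cite{Cha} for $r=1$; \cite{BFP}]\label{BFP}
$\displaystyle |\mathcal{I}_n^r|=\frac{r+1}{n(rn+1)}\binom{(r+1)^2n+r}{n-1}$.
\end{theorem}

Tamari intervals have been related to triangulations and to trees \cite{BB,FFN,BLM}. To our knowledge they have not been related to the regions of any analogue of the Shi or Catalan arrangement. Our first main result, Theorem \ref{Main-1}, supplies such analogues for every $r$ and matches the full character $\chi_r$. Our second and third main results, Theorems \ref{Main-2} and \ref{Main-3}, are bijections. We call the arrangements ``trivariate'' after the conjecture of \cite{BPR}, which is neither used nor addressed here.

Several of our tools are known. Describing regions by the cycles of a weighted digraph is standard for hyperplanes, see Hetyei \cite{Het} and, for gain graphs, Zaslavsky \cite{Zas}. Heaps are due to Cartier and Foata \cite{CF} and Viennot \cite{Vie}, and their use for acyclic orientations is developed in \cite{BN}. In Section 4.3 we recover activities from prescribed marginals along a tree of cliques, a standard device for chordal graphs \cite{Lau,VH}.

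\section{Main Results}

\subsection{The arrangements and their numbers of regions}

\begin{definition}
Two increasing homeomorphisms $f,g$ of $\RR$ form a {\bf free pair} if every nonempty reduced word in $f^{\pm1},g^{\pm1}$ has no fixed point in some interval $(M,\infty)$.
\end{definition}

A free pair generates a free group $G$ of rank two. Put $w<w'$ if $w(x)<w'(x)$ for all large $x$. This total order on $G$ is invariant under left and right multiplication.

\begin{example}
The maps $f(x)=x+1$ and $g(x)=x^3$ form a free pair. White \cite{Whi} proved that they generate a free group of permutations of $\RR$. Every word $w$ is semialgebraic, so it has finitely many fixed points unless it fixes an interval, and hence a transcendental number $\xi$.

Suppose this happens, and let $\eta$ be any real transcendental number. The polynomial $X^3-a$ is irreducible over any field in which $a$ is not a cube. So the isomorphism $\mathbb{Q}(\xi)\to\mathbb{Q}(\eta)$ extends, one root at a time, to the closures of these fields under real cube roots. The extension commutes with $f^{\pm1}$ and $g^{\pm1}$, so $w(\eta)=\eta$. By continuity $w$ is the identity.
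\end{example}

Fix a free pair. Let $W_k=\{f^ag^b\mid a,b\ge0,\ a+b=k\}$ and $W_{<r}=W_0\cup\cdots\cup W_{r-1}$.

\begin{definition}\label{def-arr}
For a {\bf coloring} $c:[n]\to[K]$, let $\A_c^r$ consist of the hypersurfaces
\[
x_i=w(x_j),\qquad i\ne j,
\]
where either $w\in W_{<r}$, or $w\in W_r$ and $c(i)\le c(j)$. The coloring $c(i)=i$ gives the {\bf trivariate $r$-Shi arrangement} $\mathcal{S}_n^r(f,g)$. A constant coloring gives the {\bf trivariate $r$-Catalan arrangement} $\mathcal{C}_n^r(f,g)$. The {\bf regions} of $\A_c^r$ are the connected components of its complement in $(M,\infty)^n$, for $M$ large.
\end{definition}

By Proposition \ref{cells}, the regions are open cells and are indexed by a set that does not depend on $M$. For the pair $(x+1,x^3)$ the equations read
\[
x_i=x_j^{3^b}+a,
\]
and those with $b=0$ form the classical $r$-Shi or $r$-Catalan arrangement.

\begin{theorem}\label{Main-1}
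Let $(f,g)$ be any free pair, let $c:[n]\to[K]$, and put $\mu_k=|c^{-1}(k)|$. Then
\[
\frac{|\R(\A_c^r)|}{\mu_1!\cdots\mu_K!}
\]
is the number of orbits of $\Sn_{\mu_1}\times\cdots\times\Sn_{\mu_K}$ on labeled $r$-Tamari intervals of size $n$.
\end{theorem}

These orbit numbers are the monomial coefficients of the Frobenius characteristic of $\chi_r$, so the numbers of regions determine $\chi_r$. The two extreme colorings give the following.

\begin{corollary}
For all positive integers $r$ and $n$,
\begin{align*}
|\R(\mathcal{S}_n^r(f,g))|&=(r+1)^n(rn+1)^{n-2},\\
|\R(\mathcal{C}_n^r(f,g))|&=n!\,\frac{r+1}{n(rn+1)}\binom{(r+1)^2n+r}{n-1}.
\end{align*}
\end{corollary}

The hypersurfaces cannot be straightened.

\begin{proposition}
For $n\ge4$, one cannot replace the hypersurfaces of $\mathcal{S}_n^r(f,g)$ or $\mathcal{C}_n^r(f,g)$ in $(M,\infty)^n$ by affine hyperplanes in such a way that the same subfamilies intersect, in the same codimensions.
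\end{proposition}
\begin{proof}
Suppose one can. The hyperplanes replacing $x_i=x_j$ represent the matroid of a complete graph. This representation is unique up to linear maps and scaling, so we may take them to be $y_i=y_j$.

For $i<j$, the hypersurface $x_i=f(x_j)$ misses $x_i=x_j$. It is therefore replaced by a parallel hyperplane $y_i-y_j=a_{ij}$. Let $i<j<k$. The hypersurface $x_i=f(x_k)$ meets $\{x_i=x_j,\ x_j=f(x_k)\}$ and also meets $\{x_i=f(x_j),\ x_j=x_k\}$. Hence $a_{jk}=a_{ik}=a_{ij}$, and all the $a_{ij}$ have a common value $a$. Likewise $x_i=g(x_j)$ is replaced by $y_i-y_j=b$.

Now the four hyperplanes $y_1-y_2=a$, $y_2-y_4=b$, $y_1-y_3=b$, $y_3-y_4=a$ have a common point. A common point of the four corresponding hypersurfaces would satisfy $fg(x_4)=gf(x_4)$, which is impossible for $x_4>M$.
\end{proof}

\subsection{Two bijections}

Let $S_{ij}\subset G$ be the set of all $w$ such that $x_i=w(x_j)$ defines a hypersurface of $\A_c^r$. Thus $S_{ji}=S_{ij}^{-1}$ and $1\in S_{ij}$. We call the elements of $G$ {\bf sites}.

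\begin{definition}
Let $J\subseteq[n]$, and assign a site $v_i$ to each {\bf piece} $i\in J$. Distinct pieces $i,j$ {\bf conflict} if $v_iv_j^{-1}\in S_{ij}$. A {\bf heap} on $J$ consists of such an assignment and an acyclic orientation of the conflict graph. A {\bf pyramid} is a heap with exactly one source. It is {\bf normal} if its source is $\min J$ and lies at the site $1$. A {\bf pyramid forest} is a set partition of $[n]$ with a normal pyramid on each block.
\end{definition}

Pyramid forests involve only the abstract free group, and not the maps $f,g$ or the order on $G$.

\begin{theorem}\label{Main-2}
For every free pair and all $r$ and $c$, there is an explicit bijection from $\R(\A_c^r)$ to the set of pyramid forests. In particular, the regions for any two free pairs are in explicit bijection.
\end{theorem}

The next result is the trivariate counterpart, for $r=1$, of the bijection of \cite{FWZ} from Catalan regions to permutations and Dyck paths.

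\begin{theorem}\label{Main-3}
For every free pair there is an explicit, recursively defined bijection
\[
\R(\mathcal{C}_n^1(f,g))\to\Sn_n\times\mathcal{I}_n^1 .
\]
\end{theorem}

\begin{remark}
We construct both bijections together with their inverses, without comparing cardinalities. Theorem \ref{Main-1} is different: we compute the numbers of regions directly and then compare them with Theorem \ref{BCP}. We do not have a bijection to Tamari intervals for $r>1$ or for the Shi arrangement.
\end{remark}

\section{Regions and Heaps}

In this section $G$ is any group with a total order invariant under left and right multiplication. The $S_{ij}=S_{ji}^{-1}$ are any finite subsets of $G$. Heaps are defined as above.

We record an inequality $x_i>w(x_j)$ as an arc $j\to i$ of {\bf weight} $w$. The weight of a directed walk is the product of the weights of its arcs, the last arc being on the left. A finite set of arcs is {\bf consistent} if every directed cycle has weight $<1$. By invariance of the order, this does not depend on where the cycle is started, and it implies that every nonempty closed walk has weight $<1$.

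An {\bf abstract region} is a consistent choice, for each $i<j$ and each $w\in S_{ij}$, of one of the two inequalities $x_i>w(x_j)$ and $x_j>w^{-1}(x_i)$.

\begin{proposition}\label{cells}
For a free pair and $M$ large, the regions of $\A_c^r$ are the solution sets in $(M,\infty)^n$ of the abstract regions. Each is homeomorphic to $\RR^n$.
\end{proposition}
\begin{proof}
Take $M$ so large that $w(x)-x$ has constant sign on $(M,\infty)$ for every word $w$ of length at most $2^nr$. If a choice of inequalities has a solution, then a cycle of weight $w$ through $i$ gives $x_i>w(x_i)$. Hence $w<1$, and the choice is consistent.

Conversely, consider a consistent system in $x_1,\ldots,x_m$, where $m\le n$, with weights of length at most $2^{n-m}r$. We show by induction on $m$ that its solution set in $\prod_i(M_i,\infty)$ is homeomorphic to $\RR^m$ whenever all $M_i\ge M$. Loops hold automatically and may be discarded. The conditions on $x_m$ are
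\[
x_m>M_m,\qquad x_m>w(x_j),\qquad x_m<w'^{-1}(x_i),
\]
where $w$ and $w'$ run over the weights of the arcs $j\to m$ and $m\to i$. They can be met exactly when $x_i>w'(M_m)$ and $x_i>w'w(x_j)$ for all these arcs.

So the projection that forgets $x_m$ maps the solution set onto that of a system of the same kind in $m-1$ variables. The new system is consistent, because its cycles come from closed walks of the old one. The fibers are nonempty open intervals whose endpoints vary continuously. This completes the induction.

The solution sets of the abstract regions are thus disjoint connected open sets covering the complement, so they are its components.
\end{proof}

Call a heap {\bf grounded} if all its sites are $\ge1$ and all its sources lie at the site $1$.

\begin{proposition}\label{grounded}
Abstract regions are in bijection with grounded heaps on $[n]$. The region of a grounded heap contains the inequality $x_i>w(x_j)$ exactly when
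\begin{equation}\label{rule}
v_i>wv_j,\quad\text{or}\quad v_i=wv_j\text{ and the edge }ij\text{ is oriented from }j\text{ to }i.
\end{equation}
\end{proposition}
\begin{proof}
Given an abstract region, let $v_i$ be the largest weight of a walk ending at $i$, the empty walk included. The maximum exists because deleting a closed subwalk increases the weight. Then $v_i\ge1$, and $v_i\ge wv_j$ for every arc $j\to i$ of weight $w$. Call the arc {\bf tight} if equality holds.

Each conflicting pair is joined by exactly one tight arc, and no other pair is. A cycle of tight arcs would have weight $1$, so the tight arcs form an acyclic orientation of the conflict graph. If $v_i>1$, the last arc of a heaviest walk to $i$ is tight, so $i$ is not a source. We obtain a grounded heap, and \eqref{rule} recovers the region from it.

Conversely, start with a grounded heap and choose arcs by \eqref{rule}. A walk from $j$ to $i$ has weight at most $v_iv_j^{-1}$, with equality only if it follows the orientation of the heap. So every cycle has weight $<1$, and every walk ending at $i$ has weight at most $v_i$. A directed path in the heap from a source to $i$ has weight exactly $v_i$. Hence the first construction returns the given heap.
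\end{proof}

A {\bf flip} of an acyclic orientation turns a source into a sink, or a sink into a source, by reversing all edges at that vertex. The following lemma is well known, see \cite{Pre}. We include its short proof.

\begin{lemma}\label{flip}
Let $i$ be a vertex of a finite connected graph. Every flip class of acyclic orientations contains exactly one orientation whose only source is $i$.
\end{lemma}
\begin{proof}
Flip sources other than $i$ for as long as possible. Adjacent vertices are flipped alternately and $i$ is never flipped. By connectivity the process stops, and then $i$ is the only source.

Suppose a sequence of flips leads from $O$ to $O'$, both having the single source $i$. Let $h(j)$ be the number of source flips minus the number of sink flips made at $j$. For an edge $j\to k$ of $O$, the difference $h(j)-h(k)$ is $1$ if the edge is reversed in $O'$ and $0$ otherwise. So $h$ weakly decreases along the arcs of $O$ and weakly increases along those of $O'$. Every vertex is reachable from $i$ in both orientations. Hence $h$ is constant and $O=O'$.
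\end{proof}

\begin{proposition}\label{forest}
If $1\in S_{ij}$ for all $i\neq j$, then grounded heaps on $[n]$ are in bijection with pyramid forests.
\end{proposition}
\begin{proof}
Pieces at the same site conflict. So in a grounded heap the pieces at the site $1$ form a directed chain, which starts at the unique source. Call a grounded heap {\bf special} if its source is the least of its pieces at the site $1$.

Given a grounded heap, let $j_1>\cdots>j_p$ be the left-to-right minima of this chain. Let $J_s$ be the set of pieces reachable from $j_s$ but not from $j_{s+1}$, the second condition being void for $s=p$. The heap induced on $J_s$ is special with source $j_s$. Every conflict between two blocks is oriented toward the block of larger index. Conversely, any set of special heaps on the blocks of a partition can be stacked in this way, in decreasing order of their sources, and the decomposition recovers them. So grounded heaps correspond to set partitions with a special heap on each block.

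It remains to match special heaps on a block $J$ with normal pyramids on $J$. Multiplying all sites on the right by the same element preserves conflicts. Given a special heap, flip it by Lemma \ref{flip} so that $\min J$ is the only source. Then translate on the right so that this source lies at $1$. For the inverse, translate a normal pyramid so that its least site is $1$. Then flip it so that the least piece at that site is the only source.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Main-2}.} Compose the bijections of Propositions \ref{cells}, \ref{grounded} and \ref{forest}. \qed

\section{Proof of Theorem \ref{Main-1}}

Fix $r$ and $K$, and let $\bm t=(t_1,\ldots,t_K)$. Put
\[
R(\bm t)=\sum_{n\ge0}\frac1{n!}\sum_{c:[n]\to[K]}|\R(\A_c^r)|\,t_{c(1)}\cdots t_{c(n)},
\qquad \theta=\sum_kt_k\frac{\partial}{\partial t_k}.
\]
Colorings with the same multiplicities $\mu$ give isomorphic arrangements. So the coefficient of $\bm t^\mu$ in $R$ is the quotient in Theorem \ref{Main-1}.

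\subsection{Pyramids and independent sets}

A piece $i$ occupies the {\bf colored site} $(v_i,c(i))\in G\times[K]$, and conflict depends only on colored sites. Namely, $(v,k)$ and $(v',l)$ conflict exactly when, possibly after exchanging them,
\begin{equation}\label{conflict}
v'v^{-1}\in W_{<r},\quad\text{or}\quad v'v^{-1}\in W_r\text{ and }l\le k.
\end{equation}

Let $\Pi(\bm t)$ be the exponential generating function, summed over all colorings, of pyramids whose source lies at the site $1$. By Theorem \ref{Main-2} and the exponential formula, $\log R$ counts normal pyramids. Allowing any of the $n$ pieces to be the source multiplies their number by $n$. Therefore
\begin{equation}\label{logR}
\theta\log R=\Pi.
\end{equation}

Let $\Lambda$ be a finite set of colored sites with weights $\bm\omega=(\omega_e)_{e\in\Lambda}$. A subset is {\bf independent} if no two of its elements conflict. Put $Z_\Lambda(\bm\omega)=\sum_I\prod_{e\in I}\omega_e$, summed over the independent $I\subseteq\Lambda$. The inversion lemma for heaps \cite{CF,Vie} states that, for $\Lambda_0\subseteq\Lambda$,
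\begin{equation}\label{inversion}
\frac{Z_{\Lambda\setminus\Lambda_0}(-\bm\omega)}{Z_\Lambda(-\bm\omega)}
\end{equation}
is the weighted generating function of the heaps, the empty one included, with all pieces in $\Lambda$ and all sources in $\Lambda_0$. Relabeling acts freely on heaps, so it does not matter whether we use the ordinary series of unlabeled heaps or the exponential series of labeled ones.

\subsection{A tree of paths}

A {\bf $k$-path} is a sequence of sites $(z_0,\ldots,z_k)$ in which some steps $z\mapsto gz$ are followed by some steps $z\mapsto fz$. Thus $z_kz_0^{-1}\in W_k$. There are $k+1$ such paths with a given site in a given position. Let $T_k$ be the graph whose nodes are the $k$-paths and whose edges are the $(k+1)$-paths. The edge $(z_0,\ldots,z_{k+1})$ joins the nodes $(z_0,\ldots,z_k)$ and $(z_1,\ldots,z_{k+1})$.

\begin{lemma}
Every $T_k$ is a tree.
\end{lemma}
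\begin{proof}
The graph $T_0$ is the Cayley graph of the free group $G$. Assume that $T_k$ is a tree, and let $A$ be one of its nodes. The edges of $T_k$ at $A$ are the extensions of $A$ by one step, before or after. They are nodes of $T_{k+1}$, and the $(k+2)$-paths with middle part $A$ form a graph $\Gamma_A$ on them. Writing the two added steps as a pair (before, after), the edges of $\Gamma_A$ are
\[
\begin{array}{ll}
(g,g),\ (g,f),\ (f,f)&\text{if $k=0$},\\
(g,g),\ (g,f)&\text{if $k>0$ and all steps of $A$ are $g$},\\
(g,f),\ (f,f)&\text{if $k>0$ and all steps of $A$ are $f$},\\
(g,f)&\text{otherwise}.
\end{array}
\]
In each case $\Gamma_A$ is a tree containing all extensions of $A$. Thus $T_{k+1}$ is obtained from the trees $\Gamma_A$ by gluing $\Gamma_A$ to $\Gamma_{A'}$ at one node for each edge $AA'$ of the tree $T_k$. Hence it is a tree.
\end{proof}

Put $T=T_{r-1}$. For a site $v$, let $T(v)$ be the subgraph induced by the nodes containing $v$. It has $r^2$ nodes. Its edges are the $r$-paths containing $v$ in an interior position, and there are $(r-1)(r+1)=r^2-1$ of them. So $T(v)$ is a subtree. In addition, $v$ is the first site of $r+1$ edges of $T$ and the last site of $r+1$ edges.

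By \eqref{conflict}, the independent sets on the sites of a node are the empty set and the singletons. On the sites of an edge $(z_0,\ldots,z_r)$ they are the empty set, the singletons, and the pairs $\{(z_0,k),(z_r,l)\}$ with $k<l$.

\begin{lemma}\label{local}
Let $T'$ be a finite subtree of $T$, and let $\Lambda$ be the set of all colored sites lying on its nodes. A subset of $\Lambda$ is independent if and only if its restriction to every node and every edge of $T'$ is independent.
\end{lemma}
\begin{proof}
Take two conflicting elements of $\Lambda$, at sites $v$ and $v'$. Both $T(v)$ and $T(v')$ meet $T'$. If they meet each other, then the three subtrees have a common node, by the Helly property of subtrees. Otherwise \eqref{conflict} shows that $v$ and $v'$ are the two end sites of an edge of $T$. This edge joins the disjoint subtrees $T(v)$ and $T(v')$, so it belongs to $T'$. The converse is clear.
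\end{proof}

\subsection{The pyramid series}

\begin{proposition}\label{Pi}
Define formal power series $b_1,\ldots,b_K$ in $\bm t$, without constant terms, by
\begin{equation}\label{b}
b_k=t_k(1+b_k)^{r+1}V^r,\qquad V=\prod_{k=1}^K(1+b_k)^{r+1},
\end{equation}
and put $B=b_1+\cdots+b_K$. Then $\Pi=B/(1-rB)$.
\end{proposition}
\begin{proof}
Take small positive numbers $u_1,\ldots,u_K$, and set
\[
y_k=\frac{u_k}{1+u_k},\qquad U=\sum_ky_k,\qquad Y=\prod_k(1+u_k),\qquad\sigma=\frac1{1+rU},
\]
\[
\alpha_k=u_k\prod_{l<k}(1+u_l),\qquad\beta_k=u_k\prod_{l>k}(1+u_l).
\]
We define laws on the independent sets of nodes and edges.
\begin{itemize}
\item On a node $A$, the law $\pi_A$ gives probability $\sigma$ to the empty set and $\sigma y_k$ to each singleton of color $k$. These sum to $1$.
\item On an edge $E$, the law $\pi_E$ gives an independent set the probability $\sigma/Y$ times one factor for each of its elements. For an element of color $k$, the factor is $\alpha_k$ at the first site, $\beta_k$ at the last site, and $Yy_k$ at an interior site.
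\end{itemize}

We check that $\pi_E$ restricts to $\pi_A$ on the initial node $A$ of $E$. By telescoping, $1+\sum_{l>k}\beta_l=\prod_{l>k}(1+u_l)$ for $0\le k\le K$. So the restriction is empty with probability $(\sigma/Y)Y=\sigma$. It equals $\{(z_0,k)\}$ with probability
\[
\frac{\sigma}{Y}\,\alpha_k\prod_{l>k}(1+u_l)=\sigma y_k.
\]
An interior singleton of color $k$ also has probability $\sigma y_k$. The check for the terminal node is symmetric.

Let $T'$ and $\Lambda$ be as in Lemma \ref{local}, where $T'$ has at least one edge and $1$ lies on one of its nodes. Consider the Markov chain indexed by $T'$ with node marginals $\pi_A$ and edge marginals $\pi_E$. Since each $T(v)\cap T'$ is connected, the states of the nodes are the restrictions of a single set $I\subseteq\Lambda$. By Lemma \ref{local}, the sets that occur are exactly the independent ones, and
\[
\Pr(I)=\frac{\prod_E\pi_E(I|_E)}{\prod_A\pi_A(I|_A)^{\deg A-1}},
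\]
where nodes, edges and degrees are those of $T'$. Every factor is a constant times a product over elements of $I$. Hence $\Pr(I)=Z_\Lambda(\bm\omega)^{-1}\prod_{e\in I}\omega_e$ for suitable weights $\omega_e$.

Let us compute $\omega_{(v,k)}$. Suppose $v$ lies on $p$ nodes of $T'$ and is an end site of $q$ edges of $T'$. Then $v$ lies on $p-1+q$ edges, and $\sum_{A\ni v}(\deg A-1)=p-2+q$. Each of $\alpha_k,\beta_k,Yy_k,y_k$ is $u_k$ times an invertible power series in $\bm u$. So the same is true of $\omega_{(v,k)}$. If $T'$ contains all edges of $T$ through $v$, then $p=r^2$ and $q=2(r+1)$. Using $\alpha_k\beta_k=u_ky_kY$, we get in this case
\[
\omega_{(v,k)}=\frac{(\alpha_k\beta_k)^{r+1}(Yy_k)^{r^2-1}}{y_k^{\,r^2+2r}}
=u_k(1+u_k)^rY^{r(r+1)}=:\tau_k(\bm u).
\]

The site $1$ is unoccupied with probability $1-\sigma U$. With $\Lambda_0=\{1\}\times[K]$, this reads
\[
\frac{Z_{\Lambda\setminus\Lambda_0}(\bm\omega)}{Z_\Lambda(\bm\omega)}=1-\frac{U}{1+rU}.
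\]
Both sides are rational functions of $\bm u$, so this is also an identity of power series. By \eqref{inversion}, the left side counts the heaps with sources at the site $1$, with weights $-\bm\omega$.

Fix $m$. The terms of degree at most $m$ in $\bm u$ come from heaps with at most $m$ pieces, and these involve only finitely many sites. Choose $T'$ to contain all edges through those sites. Then the left side agrees with $1+\Pi(-\bm\tau(\bm u))$ up to degree $m$. As $m$ is arbitrary,
\[
\Pi(-\bm\tau(\bm u))=-\frac{U}{1+rU}.
\]
Finally substitute $u_k=-b_k/(1+b_k)$. Then $U=-B$ and $-\tau_k=b_k(1+b_k)^{-r-1}V^{-r}=t_k$, which gives the result.
\end{proof}

\subsection{Extracting coefficients}

Taking logarithmic derivatives in \eqref{b} gives
\[
1=\frac{\theta b_k}{b_k}-(r+1)\frac{\theta b_k}{1+b_k}-r\,\theta\log V.
\]
Multiply by $b_k$ and sum over $k$ to obtain $(1-rB)\,\theta\log V=B+r\,\theta B$. It follows that $\theta\log\big(V(1-rB)\big)=B/(1-rB)$. By \eqref{logR} and Proposition \ref{Pi}, and since both series have constant term $1$,
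\[
R=V(1-rB).
\]
Consequently
\begin{equation}\label{RV}
(1+r\theta)R=R\,(1+r\Pi)=\frac{R}{1-rB}=V.
\end{equation}

If $b=z(1+b)^{r+1}$, Lagrange inversion gives
\[
(r+1)\log(1+b)=\sum_{j\ge1}\binom{(r+1)j}{j}\frac{z^j}{j}.
\]
So \eqref{b} implies $V=\Phi(V^r)$, where
\[
\Phi(z)=\exp\sum_{j\ge1}\binom{(r+1)j}{j}\frac{p_j(\bm t)}{j}\,z^j,\qquad p_j(\bm t)=\sum_kt_k^j .
\]
By Lagrange inversion again, the part of $V$ of degree $n$ is $\frac1{rn+1}[z^n]\Phi(z)^{rn+1}$. By \eqref{RV}, the part of $R$ of degree $n$ is therefore
\[
\frac{[z^n]\Phi(z)^{rn+1}}{(rn+1)^2}
=\sum_{\lambda\vdash n}(rn+1)^{\ell(\lambda)-2}\prod_i\binom{(r+1)\lambda_i}{\lambda_i}\,\frac{p_\lambda(\bm t)}{z_\lambda},
\]
where $z_\lambda$ is the order of the centralizer of a permutation of type $\lambda$.

By Theorem \ref{BCP}, this is the Frobenius characteristic of the action of $\Sn_n$ on labeled intervals. Its coefficient of $\bm t^\mu$ is the number of orbits of $\Sn_{\mu_1}\times\cdots\times\Sn_{\mu_K}$. This proves Theorem \ref{Main-1}. \qed

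\section{Proof of Theorem \ref{Main-3}}

Now let $r=1$ and let $c$ be constant. Two pieces conflict exactly when their sites are equal or adjacent in the Cayley tree $T_0$. By Propositions \ref{grounded} and \ref{forest}, the abstract regions for any two invariant orders on $G$ are in explicit bijection, through pyramid forests. So we may replace the order given by $(f,g)$ with any other invariant order. We construct one for which the regions decompose in the same way as Tamari intervals.

\subsection{An order on the free group}

The construction is in the spirit of Vinogradov's ordering of free products \cite{Vin}. Let $X$ be a totally ordered alphabet and let $w=s_m\cdots s_1$ be a word in $X^{\pm1}$. Write $w_k=s_k\cdots s_1$. Let $a\in X$ be at least as large as every letter of $w$, and let $\epsilon$ denote the exponent sum of $a$.

If $\epsilon(w)\ne0$, we give $w$ the sign of $\epsilon(w)$. Otherwise we {\bf rewrite} $w$: we delete the letters $a^{\pm1}$ and replace every other letter $s_k=y^{\pm1}$ by $y_j^{\pm1}$, where $j=\epsilon(w_{k-1})$. This expresses $w$ in the free basis $y_j=a^{-j}ya^j$ $(y<a,\ j\in\mathbb{Z})$ of the kernel of $\epsilon$. We order this basis lexicographically by $(y,j)$ and give $w$ the sign of the rewritten word.

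\begin{lemma}
This rule defines a total order on the free group on $X$, invariant under left and right multiplication.
\end{lemma}
\begin{proof}
Take $w\neq1$ reduced and let $a$ be its largest letter. Rewriting then shortens $w$, so the sign is defined by induction on length, for all alphabets at once. A larger $a$ only renames the letters in an order-preserving way. Rewriting is a group isomorphism, so the rule may also be applied to unreduced words. Clearly $w$ and $w^{-1}$ have opposite signs.

Let $w$ and $w'$ be positive, and let $a$ be the largest letter occurring in either. Both exponent sums are nonnegative. If one is positive, then $ww'$ is positive. Otherwise rewrite both words and use induction on their total length.

Finally, conjugate $w$ by a letter $y$ or its inverse, and let $a$ be the largest of $y$ and the letters of $w$. If $\epsilon(w)\ne0$, the sign is unchanged. If $\epsilon(w)=0$ and $y=a$, the conjugation shifts all indices $j$ by one, which preserves the order of the new alphabet. If $\epsilon(w)=0$ and $y<a$, it becomes conjugation of a shorter word by $y_0^{\pm1}$, and induction applies.
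\end{proof}

\begin{lemma}\label{gap}
Let $x\in X$, and let $w=s_m\cdots s_1$ be a word whose letters are all $\ge x$. Suppose that $w_{k-1}\ge1$ whenever $s_k=x^{\pm1}$. Then $w=1$, $w\ge x$ or $w\le x^{-1}$.
\end{lemma}
\begin{proof}
We use induction on $m$. Let $a$ be the largest letter of the word. The claim is clear if $a=x$, or if $a>x$ and $\epsilon(w)\ne0$. Otherwise rewrite $w$. An occurrence $s_k=x^{\pm1}$ becomes $x_j^{\pm1}$ with $j=\epsilon(w_{k-1})\ge0$. So all new letters are $\ge x_0=x$. When $j=0$, the rewritten segment before this occurrence equals $w_{k-1}$, which is $\ge1$. Thus the shorter word satisfies the hypothesis.
\end{proof}

From now on $G$ carries this order, for the alphabet $f<g$. Let $C$ be the set of sites that are joined to $1$ by a path of $T_0$ all of whose sites are $\ge1$. Every grounded heap has its sites in $C$.

\begin{lemma}\label{branch}
{\rm (a)} The sites joined to $f$ by a path of $T_0$ all of whose sites are $>1$ form the set $Cf$.

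{\rm (b)} For $v\in C$, we have $vf<g$ if and only if $v<g$.
\end{lemma}
\begin{proof}
(a) Multiplying on the right by $f^{-1}$, we must show that a path from $1$ whose sites are all $>f^{-1}$ has all its sites $\ge1$. Its first site below $1$ would contradict Lemma \ref{gap} with $x=f$.

(b) If $vf<g$ then $v<g$. Conversely, let $v<g$. Lemma \ref{gap} applies to $g^{-1}v<1$ and gives $g^{-1}v\le f^{-1}$. Equality would mean $v=gf^{-1}$. This site is not in $C$, because the path from $1$ to it passes through $f^{-1}$. Hence $vf<g$.
\end{proof}

\subsection{The recursive decomposition}

An abstract region is {\bf increasing} if it contains the inequalities $x_1<\cdots<x_n$. Every abstract region is obtained from a unique increasing one by a unique permutation. So it suffices to match increasing regions with Tamari intervals.

By Proposition \ref{grounded}, increasing regions correspond to unlabeled grounded heaps, and the source is the piece of the smallest coordinate $x_1$. Define the {\bf width}
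\[
\delta(\Delta)=\#\{i\mid x_i<g(x_1)\},
\]
where $i=1$ is counted, and let the empty region have width $0$. By \eqref{rule}, the width is the number of pieces at sites $<g$.

\begin{proposition}\label{decomp}
Increasing regions $\Delta$ of size $n+1$ are in bijection with triples $(\Delta',q,\Delta'')$, where $\Delta'$ and $\Delta''$ are increasing regions of total size $n$ and $0\le q\le\delta(\Delta')$. Under this bijection,
\[
\delta(\Delta)=1+q+\delta(\Delta'').
\]
\end{proposition}
\begin{proof}
Remove the source from the heap of $\Delta$. What remains is an arbitrary heap with sites $\ge1$ and sources at the sites $1,f,g$. Let $H'$ consist of its pieces at the sites $1$ and $g$ together with all pieces reachable from them. Let $H''$ consist of the other pieces. All conflicts between the two parts are oriented from $H''$ to $H'$.

The heap $H'$ has sites $\ge1$ and sources at $1$ or $g$. The heap $H''$ avoids the site $1$ and has its source, if any, at $f$. By Lemma \ref{branch}(a), the sites of $H''$ lie in $Cf$, a set containing neither $1$ nor $g$. Conversely, any two heaps with these properties can be stacked, with $H'$ on top, and the decomposition recovers them.

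Multiplying the sites of $H''$ on the right by $f^{-1}$ gives an arbitrary grounded heap, hence an increasing region $\Delta''$. By Lemma \ref{branch}(b), exactly $\delta(\Delta'')$ pieces of $H''$ lie at sites $<g$.

To read $H'$, say with $m$ pieces, add to the Catalan arrangement in $x_1,\ldots,x_m$ a new variable $x_0$ and only the equations $x_i=x_0$ and $x_i=g(x_0)$. Put a piece $0$ at the site $1$, below $H'$. This gives an arbitrary grounded heap of the enlarged arrangement with the single source $0$. By Proposition \ref{grounded}, the heaps $H'$ thus correspond to the abstract regions of the enlarged arrangement with $x_0<x_1<\cdots<x_m$.

Such a region is determined by its restriction $\Delta'$ to $x_1,\ldots,x_m$ and by the number
\[
q=\#\{i\ge1\mid x_i<g(x_0)\},
\]
because the indices counted must be $1,\ldots,q$. By \eqref{rule}, $q$ is the number of pieces of $H'$ at sites $<g$. Since $g(x_0)<g(x_1)$, consistency forces $q\le\delta(\Delta')$.

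Conversely, every $q\le\delta(\Delta')$ gives a consistent choice. Indeed, a cycle through $0$ contains two arcs $i\to0\to j$ with $i\le q$. Their total weight is $g^{-1}$, or it is $1$ and $j>q$. If $i=j$, the cycle has weight $g^{-1}<1$. If $i\ne j$, the two arcs can be replaced by an arc $i\to j$ of $\Delta'$ of the same weight, because $x_i<g(x_1)\le g(x_j)$ in the first case and $x_i<x_j$ in the second. The result is a cycle of $\Delta'$, so its weight is $<1$.

The formula for $\delta(\Delta)$ follows by counting the pieces at sites $<g$.
\end{proof}

Draw $1$-ballot paths as Dyck paths with steps $\mathsf u$ and $\mathsf d$. Let $\kappa([P,Q])$ be the number of {\bf contacts} of $P$, that is, of its vertices on the axis. We use the following decomposition from \cite{BFP,BCP}. Take intervals $I'=[P',Q']$ and $I''=[P'',Q'']$, and split $P'=P_1P_2$ at one of its contacts. Then
\[
I=[\,\mathsf uP_1\mathsf dP_2P'',\ \mathsf uQ'\mathsf dQ''\,]
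\]
is a Tamari interval, and every interval of positive size arises exactly once in this way. If $P_2$ has $q+1$ contacts, then $q$ ranges over $0,\ldots,\kappa(I')-1$, and $\kappa(I)=q+1+\kappa(I'')$.

\medskip
\noindent{\bf Proof of Theorem \ref{Main-3}.} Send the empty region to the empty interval. If $\Delta$ corresponds to $(\Delta',q,\Delta'')$ in Proposition \ref{decomp}, send it to the interval $I$ built from $q$ and the images $I',I''$ of $\Delta',\Delta''$. By induction on the size, this map is a well-defined bijection from increasing regions to Tamari intervals, and it satisfies $\kappa=\delta+1$. Recording the permutation of the coordinates, and composing with the change of order described at the start of this section, gives the theorem. \qed

\begin{example}
Let $n=3$, $f(x)=x+1$ and $g(x)=x^3$. In an increasing region of $\mathcal{C}_3^1(f,g)$, the comparisons of $x_j$ with $f(x_i)$ define one Dyck path. The comparisons with $g(x_i)$ define a second Dyck path, weakly above the first. There are $14$ such pairs of paths. One of them requires
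\[
x_2<x_1+1,\qquad x_3<x_2+1,\qquad x_3>x_1^3,
\]
a cycle of weight $f^{-2}g>1$, and so it does not occur. The other $13$ pairs are the increasing regions, and $|\mathcal{I}_3^1|=13$.

For $n=1,2,3,4$, the arrangement $\mathcal{S}_n^1(f,g)$ has $1,4,32,400$ regions. Its commutative version $x_i-x_j\in\{0,1,\sqrt2\}$, $i<j$, has $1,4,32,398$ regions by Whitney's formula. The two missing regions are accounted for by the relation $fg=gf$.
\end{example}

\begin{thebibliography}{99}
\bibitem{Arm} D. Armstrong, Hyperplane arrangements and diagonal harmonics, J. Comb. 4 (2013).
\bibitem{Ath} C. A. Athanasiadis, Generalized Catalan numbers, Weyl groups and arrangements of hyperplanes, Bull. London Math. Soc. 36 (2004).
\bibitem{BPR} F. Bergeron and L.-F. Pr\'eville-Ratelle, Higher trivariate diagonal harmonics via generalized Tamari posets, J. Comb. 3 (2012).
\bibitem{Ber} O. Bernardi, Deformations of the braid arrangement and trees, Adv. Math. 335 (2018).
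\bibitem{BB} O. Bernardi and N. Bonichon, Intervals in Catalan lattices and realizers of triangulations, J. Combin. Theory Ser. A 116 (2009).
\bibitem{BN} O. Bernardi and P. Nadeau, Combinatorial reciprocity for the chromatic polynomial and the chromatic symmetric function, Discrete Math. 343 (2020).
\bibitem{BCP} M. Bousquet-M\'elou, G. Chapuy and L.-F. Pr\'eville-Ratelle, The representation of the symmetric group on $m$-Tamari intervals, Adv. Math. 247 (2013).
\bibitem{BFP} M. Bousquet-M\'elou, \'E. Fusy and L.-F. Pr\'eville-Ratelle, The number of intervals in the $m$-Tamari lattices, Electron. J. Combin. 18(2) (2011).
\bibitem{BLM} A. Burcroff, K. Lee and L. Mou, Bijecting $m$-Tamari intervals, trees, and tight gradings, arXiv:2611.10154.
\bibitem{CF} P. Cartier and D. Foata, Probl\`emes combinatoires de commutation et r\'earrangements, Lecture Notes in Math. 85, Springer, 1969.
\bibitem{Cha} F. Chapoton, Sur le nombre d'intervalles dans les treillis de Tamari, S\'em. Lothar. Combin. 55 (2006).
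\bibitem{FFN} W. Fang, \'E. Fusy and P. Nadeau, Tamari intervals and blossoming trees, arXiv:2312.13159.
\bibitem{FWZ} H. Fu, S. Wang and W. Zhu, Bijections on $r$-Shi and $r$-Catalan arrangements, arXiv:2005.08574.
\bibitem{Hai94} M. Haiman, Conjectures on the quotient ring by diagonal invariants, J. Algebraic Combin. 3 (1994).
\bibitem{Hai02} M. Haiman, Vanishing theorems and character formulas for the Hilbert scheme of points in the plane, Invent. Math. 149 (2002).
\bibitem{Het} G. Hetyei, Labeling regions in deformations of graphical arrangements, arXiv:2312.06513.
\bibitem{Lau} S. L. Lauritzen, Graphical Models, Oxford University Press, 1996.
\bibitem{PS} A. Postnikov and R. P. Stanley, Deformations of Coxeter hyperplane arrangements, J. Combin. Theory Ser. A 91 (2000).
\bibitem{Pre} O. Pretzel, On reorienting graphs by pushing down maximal vertices, Order 3 (1986).
\bibitem{Shi} J.-Y. Shi, Sign types corresponding to an affine Weyl group, J. London Math. Soc. 35 (1987).
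\bibitem{VH} B. Van Houdt, Explicit back-off rates for achieving target throughputs in CSMA/CA networks, IEEE/ACM Trans. Netw. 25 (2017).
\bibitem{Vie} G. X. Viennot, Heaps of pieces, I: basic definitions and combinatorial lemmas, Lecture Notes in Math. 1234, Springer, 1986.
\bibitem{Vin} A. A. Vinogradov, On the free product of ordered groups, Mat. Sbornik 25 (1949).
\bibitem{Whi} S. White, The group generated by $x\mapsto x+1$ and $x\mapsto x^p$ is free, J. Algebra 118 (1988).
\bibitem{Zas} T. Zaslavsky, Biased graphs IV: geometrical realizations, J. Combin. Theory Ser. B 89 (2003).
\end{thebibliography}
\end{document}
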